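\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\logic}{\ensuremath{\mathsf{InqQML}^{-}_{\Box}}}
\newcommand{\IWMC}{\ensuremath{\mathsf{IWMC}}}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\To}{\Rightarrow}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\s}{\mathsf{s}}
\renewcommand{\t}{\mathsf{t}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\alt}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}

\title{A Short Completeness Proof for\\ Inquisitive First-Order Modal Logic}
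\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ciardelli and Conti \cite{CC} recently introduced a labelled sequent calculus
for an inquisitive first-order modal logic and proved it strongly complete.
Their argument depends on the admissibility of weakening, contraction and cut,
and on an earlier compactness theorem. We give a short, self-contained proof
of the same theorem, for the same calculus, which uses none of these results.
A countermodel is read off a single branch of underivable sequents.
Compactness and the admissibility of the structural rules follow as
corollaries.
\end{abstract}

\section{Introduction}

In inquisitive logic \cite{Book}, formulas are evaluated at sets of possible
worlds, which allows questions to enter into entailments alongside statements.
Full inquisitive first-order logic is neither compact nor recursively
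axiomatizable \cite{CK}. Its fragment without the inquisitive existential
quantifier has both properties, because its formulas are \emph{finitely
coherent}: a formula that fails at a set of worlds already fails at a subset
of bounded finite size \cite{CG}.

Ciardelli \cite{C25} added a modality to this fragment in order to express
global supervenience, obtaining the logic \logic. Building on the non-modal
calculus of Litak and Sano \cite{LS}, Ciardelli and Conti \cite{CC} then
designed a labelled sequent calculus, \IWMC, and proved it sound and strongly
complete for \logic. Their proof, the only one we know of, starts with five
inductions on derivations, establishing relabeling, weakening, invertibility,
contraction and cut. With these in hand, they extend a finite underivable
sequent to a saturated one and build a canonical model. They reach infinite
sets of premisses through the compactness theorem of \cite{C25}.

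In this paper we prove their theorem without any of the five inductions and
without compactness. Three changes make this possible.
\begin{itemize}
\item The saturation procedure of \cite{CC} keeps every formula it has
processed, and needs contraction to do so. We pass from a sequent to one of
its actual premisses, so that underivability is preserved by definition.
\item The canonical model of \cite{CC} consults only atoms with singleton
labels, and cut is used to add these to the antecedent. We let an atom hold at
a world as soon as it occurs in an antecedent with \emph{some} label
containing that world.
\item We carry all premisses along as context, even if there are infinitely
many. A finite derivation uses finitely many of them and the others can be
deleted. This requires neither weakening nor compactness.
\end{itemize}
Moreover, one lemma about single rule applications gives both soundness and
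seven of the ten inductive cases in the verification of the countermodel.

The method of extracting a model from a fair open branch is classical. It is
associated with Beth, Hintikka and Sch\"utte, and we borrow signed formulas
and the grouping of rules into types from Smullyan \cite{Smullyan}. It was
developed for labelled calculi by Negri \cite{Negri}; for labelled calculi and
proof search in propositional inquisitive and team logics, see
\cite{Muller,BGMY}. Ciardelli and Conti themselves suggest, as future work,
that their structural results, especially invertibility, might support such an
argument \cite[Section~4]{CC}. Our contribution is to carry it out, and to
show that it needs no structural results and gives strong completeness
directly.

Section~\ref{sec:background} recalls the logic, Section~\ref{sec:main}
contains the calculus and the proof, and Section~\ref{sec:future} mentions
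what is left open.

\section{Background}\label{sec:background}

The material in this section comes from \cite{C25}. We include proofs of the
two semantic facts that we need.

\paragraph{Syntax.}
Fix a countable set of predicates and a set $\Var=\{x_0,x_1,\dots\}$ of
variables. As in the main theorem of \cite{CC}, there are no function symbols
and no identity. Formulas are given by
\[
\phi::=\bot\mid P(\bar x)\mid\phi\land\phi\mid\phi\lori\phi\mid
\phi\to\phi\mid\forall x\phi\mid\Box\phi .
\]
Substitution $\phi[y/x]$ is capture-avoiding, as in \cite{LS}: bound variables
are renamed where necessary, and any suitable renaming is allowed.

\paragraph{Semantics.}
A model $M=\langle W,D,R,I\rangle$ consists of non-empty sets $W$ of worlds
and $D$ of individuals, a relation $R\subseteq W^2$, and an extension
$I_w(P)\subseteq D^n$ for each world $w$ and $n$-ary predicate $P$. Put
$R[w]=\{v\mid wRv\}$. \emph{Support} at a \emph{state} $s\subseteq W$, under
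an assignment $g:\Var\to D$, is defined by:
\[
\begin{array}{lcl}
M,s\models_g\bot &\iff& s=\emptyset\\
M,s\models_g P(\bar x) &\iff& g(\bar x)\in I_w(P)\text{ for all }w\in s\\
M,s\models_g\phi\land\psi &\iff& M,s\models_g\phi\text{ and }M,s\models_g\psi\\
M,s\models_g\phi\lori\psi &\iff& M,s\models_g\phi\text{ or }M,s\models_g\psi\\
M,s\models_g\phi\to\psi &\iff& M,t\models_g\phi\text{ implies }
   M,t\models_g\psi,\text{ for all }t\subseteq s\\
M,s\models_g\forall x\phi &\iff& M,s\models_{g[x\mapsto d]}\phi
   \text{ for all }d\in D\\
M,s\models_g\Box\phi &\iff& M,R[w]\models_g\phi\text{ for all }w\in s.
\end{array}
\]
We write $\Phi\models\psi$ if $M,s\models_g\psi$ whenever $M,s\models_g\phi$
for all $\phi\in\Phi$. As usual, only the values of free variables matter, and
$\phi[y/x]$ is supported under $g$ iff $\phi$ is supported under
$g[x\mapsto g(y)]$.

\paragraph{Coherence.}
The notion of coherence is due to Kontinen \cite{Kontinen}. The following
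bounds are those of \cite[Prop.~6.3]{C25}, extending \cite{CG}:
\begin{gather*}
n_\bot=n_{P(\bar x)}=n_{\Box\phi}=1,\qquad
n_{\phi\land\psi}=\max(n_\phi,n_\psi),\qquad
n_{\phi\lori\psi}=n_\phi+n_\psi,\\
n_{\phi\to\psi}=n_\psi,\qquad n_{\forall x\phi}=n_\phi .
\end{gather*}

\begin{proposition}\label{prop:coherence}
For all $M$, $s$, $g$ and formulas $\chi$:
\begin{itemize}
\item \emph{Persistency:} if $M,s\models_g\chi$ and $t\subseteq s$, then
$M,t\models_g\chi$.
\item \emph{Coherence:} if $M,s\not\models_g\chi$, then $M,t\not\models_g\chi$
for some $t\subseteq s$ with $1\le\#t\le n_\chi$.
\end{itemize}
In particular, the empty state supports every formula.
\end{proposition}

\begin{proof}
Both claims go by induction on $\chi$. For persistency, the conditions for
$\bot$, $P(\bar x)$, $\to$ and $\Box$ pass to subsets outright, and those for
$\land$, $\lori$ and $\forall$ do so by the induction hypothesis.

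For coherence, a failure of $\bot$, $P(\bar x)$ or $\Box\phi$ is witnessed by
a single world. For $\land$ and $\forall$, take the witness for a failing
conjunct or instance. For $\lori$, take the union of the witnesses for the two
disjuncts; both fail there by persistency. If $\phi\to\psi$ fails at $s$, some
$u\subseteq s$ supports $\phi$ but not $\psi$. A witness $t\subseteq u$ for
$\psi$ still supports $\phi$, so $\phi\to\psi$ fails at $t$.
\end{proof}

\section{Labelled sequent calculus and completeness proof}\label{sec:main}

\emph{Indices} $\w,\vv$ are natural numbers, and \emph{labels} $\s,\t$ are
non-empty finite sets of indices. An \emph{expression} is a labelled formula
$\s:\phi$ or a relational atom $\w\R\vv$. A \emph{sequent} $\Gamma\To\Delta$
is a pair of finite or countably infinite multisets of expressions, with no
relational atoms in $\Delta$. We write it as a single multiset $S$ of
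\emph{signed} expressions, marking the members of $\Gamma$ with $+$ and those
of $\Delta$ with $-$. The notation $+\w\R\t$ abbreviates the list of all
$+\w\R\vv$ with $\vv\in\t$.

Here is the calculus \IWMC\ of \cite{CC} in this notation. A sequent is
\emph{initial} if it contains some $+\s:\bot$, or both $+\s:P(\bar x)$ and
$-\t:P(\bar x)$ with $\t\subseteq\s$. A rule application has a conclusion
$X,A$, where $A$ is the \emph{principal formula}, and one premiss for each of
the finitely many \emph{alternatives} $B$ shown in angle brackets below. The
premiss is $X,B$ for a \emph{consuming} rule and $X,A,B$ for a
\emph{retaining} rule. A variable or index is \emph{fresh} if it does not
occur in the conclusion.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{llll}
\hline
\text{Consuming} & \text{Principal} & \text{Alternatives} & \text{Condition}\\
\hline
({\To}\mathsf{at}) & -\s:P(\bar x)
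  & \alt{-\{\w\}:P(\bar x)}\text{ for each }\w\in\s\\
({\land}{\To}) & +\s:\phi\land\psi & \alt{+\s:\phi,\ +\s:\psi}\\
({\To}{\land}) & -\s:\phi\land\psi & \alt{-\s:\phi},\ \alt{-\s:\psi}\\
({\lori}{\To}) & +\s:\phi\lori\psi & \alt{+\s:\phi},\ \alt{+\s:\psi}\\
({\To}{\lori}) & -\s:\phi\lori\psi & \alt{-\s:\phi,\ -\s:\psi}\\
({\To}{\to}) & -\s:\phi\to\psi
  & \alt{+\t:\phi,\ -\t:\psi}\text{ for each label }\t\subseteq\s\\
({\To}\forall) & -\s:\forall x\phi & \alt{-\s:\phi[z/x]} & z\text{ fresh}\\
({\To}\Box) & -\s:\Box\phi
  & \alt{+\w\R\t,\ -\t:\phi}\text{ for each }\w\in\s
  & \t\text{ a set of }n_\phi\text{ fresh indices}\\
\hline
\text{Retaining} & \text{Principal} & \text{Alternatives} & \text{Parameter}\\
\hline
({\to}{\To}) & +\s:\phi\to\psi & \alt{-\t:\phi},\ \alt{+\t:\psi}
  & \text{a label }\t\subseteq\s\\
(\forall{\To}) & +\s:\forall x\phi & \alt{+\s:\phi[y/x]}
  & \text{a variable }y\\
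(\Box{\To}) & +\s:\Box\phi & \alt{+\t:\phi}
  & \text{a label }\t\text{ satisfying }(*)\\
\hline
\end{array}
\]
Condition $(*)$ is that the conclusion contains $+\w\R\t$ for some $\w\in\s$.
For example, in two-sided notation the modal rules read
\[
\frac{\{\,\w\R\t,\Gamma\To\Delta,\t:\phi\mid\w\in\s\,\}}
     {\Gamma\To\Delta,\s:\Box\phi}\ ({\To}\Box)
\qquad
\frac{\t:\phi,\ \s:\Box\phi,\ \w\R\t,\ \Gamma\To\Delta}
     {\s:\Box\phi,\ \w\R\t,\ \Gamma\To\Delta}\ (\Box{\To}),\ \w\in\s .
\]

\begin{definition}[Derivability]
A \emph{derivation} of $S$ is a finite tree of rule applications with root $S$
and initial sequents as leaves. We write $\vdash S$ if some finite submultiset
of $S$ has a derivation.
\end{definition}

A derivation of a finite sequent contains only finite sequents, so $\vdash$ is
exactly the relation used in the strong completeness theorem of \cite{CC}.
Derivations of infinite sequents are only an auxiliary device.

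\subsection{Interpretation and validity for sequents}

\begin{definition}[Validity]
An \emph{interpretation} consists of a model $M$, a map $f:\N\to W$ and an
assignment $g$. It satisfies $\s:\phi$ if $M,f[\s]\models_g\phi$, and
$\w\R\vv$ if $f(\w)Rf(\vv)$. It \emph{realizes} $+e$ if it satisfies $e$, and
$-e$ if it does not. It realizes a collection of signed expressions if it
realizes every member. A sequent is \emph{valid} if no interpretation realizes
it.
\end{definition}

\begin{proposition}\label{prop:connection}
Let $\Phi\cup\{\psi\}$ be any set of formulas and let $\#\s\ge n_\psi$. Then
$\Phi\models\psi$ iff the sequent $\{\s:\phi\mid\phi\in\Phi\}\To\s:\psi$ is
valid.
\end{proposition}

\begin{proof}
If $M,f,g$ realizes the sequent, then $f[\s]$ supports $\Phi$ but not $\psi$.
Conversely, if a state supports $\Phi$ but not $\psi$, then by
Proposition~\ref{prop:coherence} so does a substate $t$ with
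$1\le\#t\le\#\s$. Any $f$ with $f[\s]=t$ then gives a realization.
\end{proof}

\subsection{Soundness}

Part (a) of the next lemma gives soundness, and part (b) will serve for
completeness.

\begin{lemma}[Rule lemma]\label{lem:rule}
Consider any rule application.
\begin{enumerate}
\item[(a)] If the conclusion is realized in a model, then some premiss is
realized in that model.
\item[(b)] If the rule is consuming, every interpretation that realizes one of
the alternatives realizes the principal formula.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $M,f,g$. For the first six rules, the support clauses at $f[\s]$ say that
the principal formula is realized iff some alternative is. In the case of
$({\To}{\to})$ we use that the non-empty subsets of $f[\s]$ are the sets
$f[\t]$ for labels $\t\subseteq\s$, and that the empty state supports $\psi$.
The clause for $\to$ also gives (a) for $({\to}{\To})$.

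If $\s:\forall x\phi$ is satisfied, so is every $\s:\phi[y/x]$. This gives (a)
for $(\forall{\To})$ and, by contraposition, (b) for $({\To}\forall)$.
Likewise, if $\s:\Box\phi$ and $\w\R\t$ are satisfied and $\w\in\s$, then
$f[\t]\subseteq R[f(\w)]$, so $\t:\phi$ is satisfied by persistency. This
gives (a) for $(\Box{\To})$ and (b) for $({\To}\Box)$.

There remains (a) for $({\To}\forall)$ and $({\To}\Box)$. Changing the values
of fresh variables and indices does not affect the conclusion. If
$\forall x\phi$ fails at $f[\s]$, reset $g(z)$ to an individual for which
$\phi$ fails. If $\Box\phi$ fails at $f[\s]$, then by coherence $\phi$ fails
at some $t\subseteq R[f(\w)]$ with $\w\in\s$ and $1\le\#t\le n_\phi=\#\t$.
Reset $f$ on $\t$ so that $f[\t]=t$. The premiss for $\w$ is then realized.
\end{proof}

\begin{proposition}[Soundness]\label{prop:sound}
If $\vdash S$, then $S$ is valid.
\end{proposition}

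\begin{proof}
Initial sequents are valid, by persistency and because $f[\s]\ne\emptyset$.
The rules preserve validity by Lemma~\ref{lem:rule}(a), and a sequent with a
valid submultiset is valid.
\end{proof}

\subsection{Completeness}

Call a sequent \emph{sparse} if infinitely many variables and infinitely many
indices do not occur in it. The following lemma is the core of the proof.

\begin{lemma}[Branch lemma]\label{lem:branch}
A sparse sequent $S$ with no derivation is realized by some interpretation.
\end{lemma}

\begin{proof}
\emph{The branch.} A \emph{task} is a pair $(A,p)$, where $A$ is a signed
labelled formula and $p$ is a label or a variable. Let $(A_k,p_k)_{k\in\N}$
list every task infinitely often. We define sequents $S_k$ with no derivation,
starting from $S_0=S$. Suppose that $S_k$ is the conclusion of a rule
application with principal formula $A_k$ and, if the rule is retaining,
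parameter $p_k$. Fix one such application. Since $S_k$ has no derivation, one
of the finitely many premisses has none; let it be $S_{k+1}$. If there is no
such application, let $S_{k+1}=S_k$.

Each step adds finitely many expressions, so every $S_k$ is sparse, and fresh
variables and indices are always available. Let $H$ be the set of signed
expressions that occur in some $S_k$. An expression can disappear along the
branch only by being principal in a consuming rule. This has three
consequences.
\begin{enumerate}
\item[(1)] \emph{$H$ contains no $+\s:\bot$, and no pair $+\s:P(\bar x)$,
$-\{\w\}:P(\bar x)$ with $\w\in\s$.}

These expressions never disappear, since $({\To}\mathsf{at})$ replaces
$-\{\w\}:P(\bar x)$ by itself. So otherwise some $S_k$ would be initial.

\item[(2)] \emph{If $A\in H$ has the form of the principal formula of a
consuming rule, then $H$ includes an alternative of some application of that
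rule to $A$.}

Indeed, $A$ stays until it is made principal, and this happens at the latest
at the next task of the form $(A,p)$.

\item[(3)] \emph{If $A\in H$ has the form of the principal formula of a
retaining rule, then for each parameter $p$ allowed for $A$, $H$ includes one
of the corresponding alternatives. Here $(*)$ is read with $H$ in place of the
conclusion.}

Indeed, $A$ and the finitely many relational atoms required, if any, belong to
$S_k$ for all large $k$, and $(A,p)=(A_k,p_k)$ for one such $k$.
\end{enumerate}

\emph{The model.} Let $W=\N$ and $D=\Var$, let $f$ and $g$ be the identity
maps, and put
\[
\w R\vv\iff{+\w\R\vv}\in H,\qquad\quad
\bar x\in I_\w(P)\iff(+\s:P(\bar x))\in H\text{ for some }\s\ni\w .
\]
We show that every $A\in H$ is realized; in particular, so is $S$. Relational
atoms and expressions $+\s:P(\bar x)$ are realized by definition. If $A$ is
$-\s:P(\bar x)$, then by (2) $H$ contains $-\{\w\}:P(\bar x)$ for some
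$\w\in\s$, and $\bar x\notin I_\w(P)$ by (1). Every $-\s:\bot$ is realized
because $\s\neq\emptyset$, and $+\s:\bot$ is excluded by (1).

For compound formulas we use induction on the number of logical symbols. The
members of an alternative for $A$ are relational atoms or have fewer logical
symbols than $A$, so any alternative included in $H$ is realized. If the rule
for $A$ is consuming, $A$ is therefore realized by (2) and
Lemma~\ref{lem:rule}(b). In the three remaining cases we use (3).
\begin{itemize}
\item $A$ is $+\s:\phi\to\psi$. Every non-empty $\t\subseteq\s$ is an allowed
parameter, so it fails to support $\phi$ or supports $\psi$. The empty state
supports $\psi$. Hence $\s$ supports $\phi\to\psi$.
\item $A$ is $+\s:\forall x\phi$. For every $y\in D$, the state $\s$ supports
$\phi[y/x]$ under $g$, that is, it supports $\phi$ under $g[x\mapsto y]$.
Hence $\s$ supports $\forall x\phi$.
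\item $A$ is $+\s:\Box\phi$. Let $\w\in\s$. Every non-empty finite
$\t\subseteq R[\w]$ is an allowed parameter, so it supports $\phi$. By
coherence, $R[\w]$ supports $\phi$. Hence $\s$ supports $\Box\phi$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}[Completeness for sequents]\label{prop:complete}
If $S$ is valid, then $\vdash S$. If $S$ is also finite, then $S$ itself has a
derivation.
\end{proposition}

\begin{proof}
Suppose first that $S$ is sparse, as every finite sequent is. By
Lemma~\ref{lem:branch}, $S$ has a derivation. Each node of it uses finitely
many occurrences of expressions: a principal formula, the atoms required by
$(*)$, or one or two formulas that make a leaf initial. As the tree is finite,
all but finitely many occurrences in $S$ are never used, and are just copied
to every node. Delete these throughout. Deletion cannot violate a freshness
condition, so we obtain a derivation of a finite part of $S$.

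In general, let $S'$ result from $S$ by renaming each variable $x_i$ to
$x_{2i}$ and each index $i$ to $2i$. Then $S'$ is sparse. It is also valid,
since composing a realization of $S'$ with the renaming would realize $S$. So
some finite part of $S'$ has a derivation. On the finitely many variables and
indices in that part, the inverse renaming agrees with a permutation of $\Var$
and a permutation of $\N$. The rules are invariant under such permutations, so
applying them to the whole tree gives a derivation of a finite part of $S$.
\end{proof}

\begin{theorem}[Strong completeness for \logic]\label{thm:main}
Let $\Phi\cup\{\psi\}$ be any set of formulas and let
$\s_\psi=\{1,\dots,n_\psi\}$. Then
\[
\Phi\models\psi\quad\text{iff}\quad
\vdash\{\s_\psi:\phi\mid\phi\in\Phi\}\To\s_\psi:\psi .
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:connection}, $\Phi\models\psi$ iff the displayed
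sequent is valid. By Propositions~\ref{prop:sound} and~\ref{prop:complete},
this is equivalent to the right-hand side.
\end{proof}

\subsection{Structural properties}

We can now recover the compactness theorem of \cite{C25} and the admissibility
results of \cite{CC}, the latter without their bounds on the height of
derivations.

\begin{corollary}
If $\Phi\models\psi$, then $\Phi_0\models\psi$ for some finite
$\Phi_0\subseteq\Phi$. On finite sequents, weakening, contraction and cut are
admissible in \IWMC, and all its rules are invertible.
\end{corollary}

\begin{proof}
Let $\Phi_0$ consist of the members of $\Phi$ in the antecedent of the finite
sequent provided by Theorem~\ref{thm:main}. The converse direction of the
theorem gives $\Phi_0\models\psi$. Next, a finite sequent has a derivation iff
it is valid, and weakening, contraction and cut preserve validity. Finally, an
interpretation that realizes a premiss of a rule realizes its conclusion, by
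Lemma~\ref{lem:rule}(b) for consuming rules and by inclusion for retaining
ones. So the premisses of a valid conclusion are valid.
\end{proof}

\subsection{Adding identity}

After their main theorem, Ciardelli and Conti consider a predicate $=$
interpreted at each world as a congruence, that is, an equivalence relation on
$D$ respected by all predicates at that world. They add two rules, each of
which keeps its conclusion in its single premiss. Read upwards, (\textsf{Ref})
adds any $+\s:x=x$. The rule (\textsf{Repl}) adds $+\s:\alpha'$ to a sequent
containing $+\s:x=y$ and $+\s:\alpha$, where $\alpha$ is a predicate or
identity atom and $\alpha'$ comes from $\alpha$ by replacing some occurrences
of $x$ by $y$.

As printed, this extension needs a correction, because (\textsf{Repl}) demands
equal labels. For distinct variables $x,y$, the valid sequent
\[
\{1,2\}:x=y,\ \{1\}:P(x)\ \To\ \{1\}:P(y)
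\]
has no derivation. Indeed, in every sequent above it, the succedent is
$\{1\}:P(y)$, the antecedent consists of identities and copies of
$\{1\}:P(x)$, and each identity labelled $\{1\}$ has the form $z=z$. No such
sequent is initial. We therefore replace (\textsf{Repl}) by the following
rule.
\begin{quote}
(\textsf{Repl}$'$)\quad To a sequent containing $+\s:x=y$ and $+\t:\alpha$,
add $+\{\w\}:\alpha'$, where $\w\in\s\cap\t$.
\end{quote}

\begin{proposition}
With \textup{(\textsf{Ref})} and \textup{(\textsf{Repl}$'$)} added to \IWMC,
Theorem~\ref{thm:main} holds for the language with identity.
\end{proposition}

\begin{proof}
Both rules satisfy Lemma~\ref{lem:rule}(a), since $=$ is a congruence at each
world. In Lemma~\ref{lem:branch}, add a task for each of the countably many
choices of the expressions displayed in these rules. None of these expressions
ever disappears, so $H$ is closed under both rules, as in (3). Thus the atoms
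true at a world $\w$ include every $x=x$ and are closed under replacing
occurrences of $x$ by $y$ whenever $x=y$ is true at $\w$. Replacing in $x=x$
gives symmetry, replacing in $z=x$ gives transitivity, and replacing one
argument at a time shows that all predicates respect $I_\w(=)$. So $I_\w(=)$
is a congruence. The rest of the proof is unchanged, with the two atoms
required by (\textsf{Repl}$'$) counted as used in
Proposition~\ref{prop:complete}.
\end{proof}

\section{Future work}\label{sec:future}

Ciardelli and Conti ask for calculi covering non-rigid function symbols and
neighborhood modalities. We have not addressed these questions. Since the
branch construction does not depend on any structural analysis, it may be a
convenient way to test candidate rules for completeness before attempting a
syntactic proof of cut admissibility.

\end{document}
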